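# A short proof of the cluster multiplication theorem for acyclic quantum cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove both parts of the Chen–Ding–Zhang multiplication theorem for quantum cluster characters, for all acyclic valued quivers and all modules. The proof uses one product rule for monomials, a count of splittings, and textbook properties of the Auslander–Reiten translation. It needs no Hall algebra, Green's formula, triangulated category or geometry. It also shows that the two families of terms in the formula for $X_MX_N$ are finite Fourier transforms of each other.

## 1. The theorem

### Setting

Let $k=\mathbb F_q$ and $v=\sqrt q$. Let $H$ be a finite-dimensional hereditary $k$-algebra with simple modules $S_1,\dots,S_r$, and put $\delta_j=\dim_k\operatorname{End}S_j$. In [CDZ], $H$ is the algebra of an acyclic valued quiver $\widetilde Q$, frozen vertices included.

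All modules are finite-dimensional. The dimension vectors of modules $M,N,U,\dots$ are written $m,n,u,\ldots\in\mathbb Z^r$. The Euler form is
$$\langle m,n\rangle=\dim_k\operatorname{Hom}(M,N)-\dim_k\operatorname{Ext}^1(M,N).$$
For $x\in\mathbb Z^r$, define $x^*$, ${}^*x$ and $Bx$ in $\mathbb Z^r$ by
$$(x^*)_j=\langle x,s_j\rangle/\delta_j,\qquad({}^*x)_j=\langle s_j,x\rangle/\delta_j,\qquad Bx=x^*-{}^*x.$$
As in [CDZ], fix a skew-symmetric integer matrix $\Lambda$ with $-\Lambda B=\operatorname{diag}(\delta_1,\dots,\delta_r)$. Write $\Lambda(\alpha,\beta)=\alpha^T\Lambda\beta$ and
$$\lambda(x,y)=\Lambda(x^*,y^*).$$

The quantum torus has $\mathbb Z[v^{\pm1}]$-basis $X^\alpha$ ($\alpha\in\mathbb Z^r$) and product $X^\alpha X^\beta=v^{\Lambda(\alpha,\beta)}X^{\alpha+\beta}$. Put
$$[x\mid y]=v^{-\langle x,y\rangle}X^{-x^*-{}^*y}.$$
For $I$ injective and $P$ projective, the quantum cluster character of [CDZ] is the following sum over submodules:
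$$X_{I[-1]\oplus M\oplus P[1]}=\sum_{U\subseteq M}[u-p\mid m-u-i].\tag{1}$$
The shifts serve only as labels, and zero summands are omitted.

### Standard facts

We quote three facts about the Auslander–Reiten translations $\tau,\tau^-$ of a hereditary algebra ([AR]; [ARS, Chapters IV and VIII]).

* **(AR1)** There are isomorphisms, natural in $M$ and $N$,
$$\operatorname{Hom}(N,\tau M)\cong\operatorname{Hom}_k(\operatorname{Ext}^1(M,N),k)\cong\operatorname{Hom}(\tau^-N,M).$$
In particular, $\tau^-$ is left adjoint to $\tau$ and is right exact.
* **(AR2)** $\tau$ kills projectives and $\tau^-$ kills injectives. They restrict to quasi-inverse equivalences between modules without projective summands and modules without injective summands. Thus, if $M=M'\oplus P_M$ with $P_M$ a maximal projective summand, the counit $\tau^-\tau M\to M$ is an isomorphism onto $M'$.
* **(AR3)** If $M$ has no projective summands, then $\langle x,\underline{\dim}\,\tau M\rangle=-\langle m,x\rangle$ for all $x$. Equivalently, ${}^*(\underline{\dim}\,\tau M)=-m^*$.

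### Statements

Fix modules $M,N$. For $\xi\in\operatorname{Ext}^1(M,N)$, let $E_\xi$ be the middle term. Each $\theta:N\to\tau M$ gives an exact sequence
$$0\to D\to N\xrightarrow{\ \theta\ }\tau M\to\tau A\oplus I\to0,\tag{2}$$
where $I$ is injective and $A=A'\oplus P_M$, with $A'$ having no projective summands. By (AR2), this determines $D,A,I$ up to isomorphism. Set
$$Z_\theta=v^{\lambda(m-a,\,n+a)+\langle m-a,\,n\rangle}\,X_A\,X_{D\oplus I[-1]}.$$

**Theorem A** ([CDZ, Theorem 7.4]). *For all modules $M,N$,*
$$\big(|\operatorname{Ext}^1(M,N)|-1\big)X_MX_N=v^{\lambda(m,n)}\sum_{\xi\ne0}X_{E_\xi}+\sum_{\theta\neq0}Z_\theta.$$

**Theorem B** ([CDZ, Theorem 5.7]). *Let $M$ be a module, $P$ a projective module, and $I=\nu P$ its image under the Nakayama functor. Put $h=\langle p,m\rangle=\langle m,i\rangle$ and*
$$\Sigma_P=\sum_{0\ne g:P\to M}X_{\operatorname{coker}g\,\oplus\,(\ker g)[1]},\qquad \Sigma_I=\sum_{0\ne f:M\to I}X_{\ker f\,\oplus\,(\operatorname{coker}f)[-1]}.$$
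*Then*
$$(q^h-1)X_{P[1]}X_M=v^{\lambda(m,p)}\big(\Sigma_P+v^{-h}\Sigma_I\big),$$
$$(q^h-1)X_MX_{I[-1]}=v^{\lambda(i,m)}\big(v^{-h}\Sigma_P+\Sigma_I\big).$$

In [CDZ] the same sums are grouped by isomorphism type, under the conditions $E_\xi\not\cong M\oplus N$, $D\not\cong N$, $\ker g\not\cong P$ and $\operatorname{coker}f\not\cong I$. These conditions say exactly that $\xi,\theta,g,f$ are nonzero. For the morphisms, compare dimensions. For $\xi$, if $E_\xi\cong M\oplus N$, then a dimension count shows that $\operatorname{Hom}(M,E_\xi)\to\operatorname{Hom}(M,M)$ is onto, so $\xi=0$.

## 2. Earlier proofs, and what is new

The commutative multiplication theorem is due to Caldero–Keller [CK] in finite type, Hubery [H] in affine type, and Xiao–Xu [XX, X] for acyclic quivers. Palu [P] extended it to 2-Calabi–Yau categories. Quantum formulas for one-dimensional extension spaces were proved by Qin [Q] and Rupel [R]. The general quantum formula has the following treatments.

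* **Chen–Ding–Zhang [CDZ]** obtain Theorem B from a quotient of a derived Hall subalgebra, using the comultiplication and integration map of [FPZ]. Their proof of Theorem A uses Green's formula, two further Hall-number identities, Hall associativity, and a long computation of exponents in a ninefold sum.
* **Xiao–Xu–Yang [XXY]**, following Chen–Xiao–Xu [CXX], prove formulas for weighted characters in 2-Calabi–Yau categories. Specializing to cluster categories, they obtain a motivic version for ordinary quivers over $\mathbb C$.
* **Shen–Xiao–Xu [SXX]** derive a general multiplication formula for ordinary acyclic quivers with principal coefficients. They use mixed complexes on stacks and Lusztig's restriction formula.

The last two works have motivic and categorical aims that we do not pursue. Fu–Zhang [FZ] build on the theorem to obtain an alternative multiplication formula and a Hall algebra realization of quantum cluster algebras.

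**Borrowed ideas.** Sorting the submodules of $E_\xi$ by pairs of submodules of $M$ and $N$ goes back to Caldero–Chapoton [CC]. Balancing extensions against their duals, one pair at a time, is the method of [CK, P, CXX, XXY]. The map $\rho_{U,W}$ below and its dual also appear in [SXX]. The kernel of $N\to\tau M$ and the image of $\tau^-N\to M$ are used in [CEFR] when $\operatorname{Ext}^1(M,N)$ is one-dimensional.

**What is new.** We give a short proof of Theorems A and B in their full generality, entirely inside the module category. The main simplification is Lemma 2. It says that each $Z_\theta$, including its power of $v$, is a partial sum of the expansion of $X_MX_N$. We prove this by inserting $1=X^\alpha X^{-\alpha}$ between the two factors, so neither Hall-number manipulations nor weight functions are needed. Theorem B follows directly from the product rule of Section 3.

The proof occupies Sections 3–5. Section 6 adds a Fourier identity that implies Theorem A and is, to my knowledge, new. It also weakens the hypothesis on $\Lambda$ in Theorem A.

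## 3. The product rule

The condition on $\Lambda$ says that $\Lambda(Bx,\alpha)=\sum_j\delta_jx_j\alpha_j$. Hence $\Lambda(Bx,{}^*y)=\langle x,y\rangle$ and $\Lambda(Bx,y^*)=\langle y,x\rangle$. Substituting first ${}^*y=y^*-By$ and then ${}^*x=x^*-Bx$ gives
$$\Lambda(x^*,{}^*y)=\lambda(x,y)+\langle x,y\rangle,\qquad\Lambda({}^*x,{}^*y)=\lambda(x,y).\tag{3}$$
Therefore
$$\Lambda(x_1^*+{}^*y_1,\ x_2^*+{}^*y_2)=\lambda(x_1+y_1,x_2+y_2)+\langle x_1,y_2\rangle-\langle x_2,y_1\rangle.$$
By the definition of the bracket, this gives the product rule
$$[x_1\mid y_1]\,[x_2\mid y_2]=v^{\lambda(x_1+y_1,\,x_2+y_2)}\,q^{\langle x_1,y_2\rangle}\,[x_1+x_2\mid y_1+y_2].\tag{4}$$

## 4. Proof of Theorem A

For submodules $U\subseteq M$ and $W\subseteq N$, put
$$T_{U,W}=[u\mid m-u]\,[w\mid n-w],\qquad\text{so that}\qquad X_MX_N=\sum_{U,W}T_{U,W}.$$
Let $\varepsilon=|\operatorname{Ext}^1(M,N)|$ and $\varepsilon_{U,W}=|\operatorname{Ext}^1(U,N/W)|$. Pullback and pushout define a linear map
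$$\rho_{U,W}:\operatorname{Ext}^1(M,N)\to\operatorname{Ext}^1(U,N/W),$$
which is onto because $\operatorname{Ext}^2$ vanishes. We express every term of the theorem through the $T_{U,W}$.

**Lemma 1.** *For each $\xi\in\operatorname{Ext}^1(M,N)$,*
$$v^{\lambda(m,n)}X_{E_\xi}=\sum_{U,W:\ \rho_{U,W}(\xi)=0}\varepsilon_{U,W}\,T_{U,W}.$$

*Proof.* Represent $\xi$ by $0\to N\to E_\xi\xrightarrow{\pi}M\to0$. Via $L\mapsto L/W$, the submodules $L\subseteq E_\xi$ with $\pi(L)=U$ and $L\cap N=W$ correspond to the splittings of
$$0\to N/W\to\pi^{-1}(U)/W\to U\to0.$$
This sequence represents $\rho_{U,W}(\xi)$. So there are $|\operatorname{Hom}(U,N/W)|$ such $L$ if $\rho_{U,W}(\xi)=0$, and none otherwise.

By (4), each such $L$ contributes
$$v^{\lambda(m,n)}[u+w\mid m+n-u-w]=q^{-\langle u,n-w\rangle}T_{U,W}$$
to the left side. Finally, $|\operatorname{Hom}(U,N/W)|\,q^{-\langle u,n-w\rangle}=\varepsilon_{U,W}$. ∎

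**Lemma 2.** *For each $\theta:N\to\tau M$, with adjoint $\hat\theta:\tau^-N\to M$,*
$$Z_\theta=\sum_{U\supseteq\operatorname{im}\hat\theta,\ \ W\subseteq\ker\theta}T_{U,W}.$$

*Proof.* Let $C=\operatorname{im}\hat\theta$. Apply the right exact functor $\tau^-$ to (2). By (AR2), we get an exact sequence $\tau^-N\xrightarrow{\hat\theta}M'\to A'\to0$. Hence $A\cong M/C$ and $c=m-a=m'-a'$.

Put $t=\underline{\dim}\,\tau M-\underline{\dim}\,\tau A$. Then $d-i=n-t$ by (2), so (1) reads
$$X_A=\sum_{U\supseteq C}[u-c\mid m-u],\qquad X_{D\oplus I[-1]}=\sum_{W\subseteq D}[w\mid n-w-t].$$
By (AR3), ${}^*t=-c^*$. Thus $[-c\mid0]\,[0\mid-t]=X^{c^*}X^{-c^*}=1$. Insert this in the middle of $T_{U,W}$ and apply (4) to each half:
$$\begin{aligned}T_{U,W}&=\big([u\mid m-u]\,[-c\mid0]\big)\,\big([0\mid-t]\,[w\mid n-w]\big)\\&=v^{\lambda(c,m)-\lambda(t,n)}\,[u-c\mid m-u]\,[w\mid n-w-t].\end{aligned}$$
By skew-symmetry, $\lambda(c,m)=\lambda(c,a)$. By (3), $-\lambda(t,n)=\Lambda(c^*,{}^*n)=\lambda(c,n)+\langle c,n\rangle$. The exponent of $v$ is therefore $\lambda(c,n+a)+\langle c,n\rangle$, which is the exponent in the definition of $Z_\theta$. Now sum over $U\supseteq C$ and $W\subseteq D$. ∎

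*Proof of Theorem A.* Fix $(U,W)$. We count how often $T_{U,W}$ occurs in the two lemmas.

Since $\rho_{U,W}$ is onto, $T_{U,W}$ occurs in Lemma 1 for exactly $\varepsilon/\varepsilon_{U,W}$ classes $\xi$, including $\xi=0$.

By adjunction, $\theta$ kills $W$ if and only if $\hat\theta$ factors through the surjection $\tau^-N\to\tau^-(N/W)$. So $T_{U,W}$ occurs in Lemma 2 precisely when $\hat\theta$ lies in the subspace
$$\operatorname{Hom}(\tau^-(N/W),U)\subseteq\operatorname{Hom}(\tau^-N,M).\tag{5}$$
By (AR1), there are $\varepsilon_{U,W}$ such $\theta$, including $\theta=0$.

The right side of Theorem A is therefore
$$\sum_{U,W}\left(\Big(\frac{\varepsilon}{\varepsilon_{U,W}}-1\Big)\varepsilon_{U,W}+(\varepsilon_{U,W}-1)\right)T_{U,W}=(\varepsilon-1)X_MX_N.\qquad∎$$

## 5. Proof of Theorem B

Since $I=\nu P$, we have $\langle p,x\rangle=\langle x,i\rangle$ for all $x$, that is, $p^*={}^*i$. Hence
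$$Y:=X_{P[1]}=[-p\mid0]=[0\mid-i]=X_{I[-1]}.$$
Also $\lambda(m,p)=\lambda(m,i)+h$ by (3). So the right sides of the two formulas are
$$R_1=v^{\lambda(m,p)}\Sigma_P+v^{\lambda(m,i)}\Sigma_I,\qquad R_2=v^{\lambda(p,m)}\Sigma_P+v^{\lambda(i,m)}\Sigma_I.$$

For $g:P\to M$ and $f:M\to I$, definition (1) gives
$$X_{\operatorname{coker}g\oplus(\ker g)[1]}=\sum_{U\supseteq\operatorname{im}g}[u-p\mid m-u],$$
$$X_{\ker f\oplus(\operatorname{coker}f)[-1]}=\sum_{U\subseteq\ker f}[u\mid m-u-i].$$
A given $U\subseteq M$ contains the image of exactly $\alpha_U=q^{\langle p,u\rangle}$ maps $g$. It is killed by exactly $\beta_U=q^{\langle m-u,i\rangle}$ maps $f$. Thus $\alpha_U\beta_U=q^h$, and
$$\Sigma_P=\sum_U(\alpha_U-1)[u-p\mid m-u],\qquad\Sigma_I=\sum_U(\beta_U-1)[u\mid m-u-i].$$
Apply (4), using each of the two bracket expressions for $Y$:
$$\begin{aligned}Y\,[u\mid m-u]&=v^{\lambda(m,p)}\beta_U^{-1}[u-p\mid m-u]=v^{\lambda(m,i)}[u\mid m-u-i],\\ [u\mid m-u]\,Y&=v^{\lambda(p,m)}[u-p\mid m-u]=v^{\lambda(i,m)}\alpha_U^{-1}[u\mid m-u-i].\end{aligned}$$
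Consequently,
$$\begin{aligned}R_1&=\sum_U\big((\alpha_U-1)\beta_U+(\beta_U-1)\big)\,Y\,[u\mid m-u]=(q^h-1)\,YX_M,\\ R_2&=\sum_U\big((\alpha_U-1)+\alpha_U(\beta_U-1)\big)\,[u\mid m-u]\,Y=(q^h-1)\,X_MY.\qquad∎\end{aligned}$$

## 6. Two complements

This section is not needed for Theorems A and B.

### Fourier duality

Let $(\xi,\theta)\in k$ denote the perfect pairing between $\operatorname{Ext}^1(M,N)$ and $\operatorname{Hom}(N,\tau M)$ given by (AR1). Fix a nontrivial additive character $\psi:k\to\mathbb C^\times$, and extend the scalars of the quantum torus to $\mathbb C$.

**Theorem C.** *For every $\xi\in\operatorname{Ext}^1(M,N)$,*
$$v^{\lambda(m,n)}X_{E_\xi}=\sum_{\theta:N\to\tau M}\psi\big((\xi,\theta)\big)\,Z_\theta.$$
*Consequently, for every subspace $\mathcal V\subseteq\operatorname{Ext}^1(M,N)$,*
$$v^{\lambda(m,n)}\sum_{\xi\in\mathcal V}X_{E_\xi}=|\mathcal V|\sum_{\theta\in\mathcal V^\perp}Z_\theta.\tag{6}$$

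*Proof.* By naturality in (AR1), the inclusion (5) is the transpose of $\rho_{U,W}$. So $T_{U,W}$ occurs in Lemma 2 exactly when $\theta\in(\ker\rho_{U,W})^\perp$. The sum of $\psi((\xi,\theta))$ over this subspace is $\varepsilon_{U,W}$ if $\rho_{U,W}(\xi)=0$, and is $0$ otherwise. These are the coefficients in Lemma 1, which proves the first identity. Summing it over $\xi\in\mathcal V$ gives (6), by orthogonality of characters. ∎

Note that $Z_0=X_MX_N$. For $\mathcal V=\operatorname{Ext}^1(M,N)$, identity (6) is therefore the known Hall multiplication formula (see [FPZ, CDZ]), here obtained without Green's formula. For $\mathcal V=0$ it is an expansion of $X_{M\oplus N}$; compare the alternative formula of [FZ]. Theorem A is the difference of these two cases.

Formulas attached to a subspace were introduced for commutative characters by Keller–Plamondon–Qin [KPQ], and for weighted motivic characters in [XXY]. Identity (6) involves only ordinary quantum characters.

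### Compatibility at mutable vertices suffices

Let $J$ be a set of vertices. Suppose that $\Lambda(Bx,\alpha)=\sum_j\delta_jx_j\alpha_j$ is assumed only for $x$ supported on $J$. This is Berenstein–Zelevinsky compatibility [BZ], with $J$ the set of mutable vertices. Then Theorems A and C still hold for $M,N$ supported on $J$.

Indeed, (3) and (4) remain valid for vectors supported on $J$. The only other vector to which Section 4 applies them is $t$, in the product $[0\mid-t]\,[w\mid n-w]$. That product can be computed directly. Since $w^*+{}^*(n-w)={}^*n+Bw$ and $\Lambda(Bw,{}^*t)=\langle w,t\rangle$, we have
$$X^{{}^*t}\,[w\mid n-w]=v^{-\Lambda({}^*t,\,{}^*n)}\,[w\mid n-w-t].$$
The exponent equals $\Lambda(c^*,{}^*n)=\lambda(c,n)+\langle c,n\rangle$, as before.
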